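\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\cl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\capacity}{\mathrm{cap}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Endpoint trace inequalities]{Endpoint trace inequalities and solvability of nonlinear Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem $-\divergence \A(x,\nabla u)=\sigma$ in a bounded domain of $\R^n$. The operator is of weighted $p$-Laplace type, and $\sigma$ is a nonnegative Radon measure of possibly infinite mass. Hara proved solvability under an $L^p(w)$-$L^q(\sigma)$ trace inequality with $q<p$. We weaken this hypothesis to a truncated trace inequality in $L^{p,1}(\sigma)$. For $p\le n-1$, the weaker hypothesis is necessary and sufficient for the problem to be solvable for all coercive, locally uniformly elliptic operators. For larger $p$, the inequality must be restricted to connected level sets. In that form the criterion holds for every $p$ in finitely connected domains. In the unweighted case, it holds in all bounded domains if and only if $p\notin(n-1,n]$.
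\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a bounded domain $\Omega\subset\R^n$, $n\ge2$, and an exponent $1<p<\infty$, and write $p'=p/(p-1)$. We ask for which nonnegative Radon measures $\sigma$ on $\Omega$, finite or not, one can solve
\begin{equation}\label{eq:main}
\begin{cases}
-\divergence\A(x,\nabla u)=\sigma&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The map $\A(x,z)$ is measurable in $x$, continuous and strictly monotone in $z$, and satisfies $\A(x,tz)=t|t|^{p-2}\A(x,z)$ and
\[
\A(x,z)\cdot z\ge w(x)|z|^p,\qquad |\A(x,z)|\le\beta(x)w(x)|z|^{p-1}.
\]
Here $w$ is a fixed $p$-admissible weight and $\beta$ is locally bounded in $\Omega$. We denote this class by $\AAA$, and the usual subclass with bounded $\beta$ by $\AAA_b$. The model operators are
\[
\A_a(x,z)=a(x)w(x)|z|^{p-2}z,\qquad a\in C^\infty(\Omega),\quad a\ge1.
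\]
A \emph{solution} (\emph{supersolution}) to \eqref{eq:main} is a nonnegative $\A$-superharmonic function whose Riesz measure equals $\sigma$ (is at least $\sigma$). A solution is \emph{minimal} if it lies below every supersolution. As in \cite{Hara}, minimality serves as the weakest form of the boundary condition.

Finite measures always admit solutions \cite{KM,Mik}. The question for infinite measures goes back to Bidaut-V\'eron \cite[Problem 2]{BV}. Hara \cite[Theorem 1.1]{Hara} treated $\A\in\AAA_b$ and $0<q<p$. He proved that the trace inequality
\begin{equation}\label{eq:Lq}
\|f\|_{L^q(\sigma)}\le C\|\nabla f\|_{L^p(w)},\qquad f\in C_c^\infty(\Omega),
\end{equation}
holds if and only if there is a solution with $u^{(p-1)/(p-q)}\in H_0^{1,p}(\Omega;w)$. His upper bounds for $u$ do not involve $\beta$. For measures that do not charge sets of capacity zero, he also obtained existence under the condition
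\begin{equation}\label{eq:relaxed}
\sigma(K)\le C\bigl(\capacity_{p,w}(K,\Omega)^{q/p}+1\bigr),\qquad K\subset\Omega\text{ compact},
\end{equation}
and he observed that \eqref{eq:Lq} with $q=p$ is not sufficient \cite[Proposition 5.4 and Remark 4.6]{Hara}. His later papers \cite{HaraBarrier,HaraHolder,Hara26} construct continuous solutions under a capacity density condition on $\partial\Omega$, for data with pointwise or Morrey bounds. They also characterize H\"older solvability. These results leave open which trace inequality corresponds to existence itself.

Our answer is the inequality
\begin{equation}\label{eq:Lp1}
\int_0^\infty\bigl(\sigma(\{|f|>t\})-m\bigr)_+^{1/p}\,dt\le C_\sigma(m)\,\|\nabla f\|_{L^p(w)},\qquad f\in C_c^\infty(\Omega),
\end{equation}
where $m\ge0$ and $C_\sigma(m)\in[0,\infty]$ is the best constant. For $m=0$, the left-hand side is the norm of the Lorentz space $L^{p,1}(\sigma)$. Put
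\[
\lambda(s)=\inf\{\capacity_{p,w}(K,\Omega)\colon K\subset\Omega\text{ compact},\ \sigma(K)\ge s\},\qquad\inf\emptyset=\infty.
\]

\begin{theorem}\label{thm:1}
Let $\sigma$ be a nonnegative Radon measure on $\Omega$.
\begin{enumerate}
\item[(i)] Assume that $C_\sigma(m)<\infty$ for some $m$. Then, for every $\A\in\AAA$, problem \eqref{eq:main} has a solution $u$ such that
\begin{equation}\label{eq:distr}
\sigma(\{u>t\})\le\frac{m}{1-C_\sigma(m)^pt^{1-p}}\quad\text{for all $m\ge0$ and }t>C_\sigma(m)^{p'}.
\end{equation}
It vanishes on the boundary in the sense that
\begin{equation}\label{eq:BC}
\min\{(u-\eps)_+,l\}\in H_0^{1,p}(\Omega;w)\quad\text{for all }\eps,l>0.
\end{equation}
If $\sigma$ does not charge sets of capacity zero, then $u$ is minimal.
\item[(ii)] Conversely, let $p\le n-1$, and assume that \eqref{eq:main} has a supersolution for each of the operators $\A_a$. Then $C_\sigma(m)<\infty$ for some $m$.
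\item[(iii)] We have $C_\sigma(m)<\infty$ for some $m$ if and only if, for some $s_0$,
\begin{equation}\label{eq:Dini}
\int_{s_0}^\infty\Bigl(\frac{s}{\lambda(s)}\Bigr)^{\frac1{p-1}}\frac{ds}{s}<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

Both \eqref{eq:Lq} and \eqref{eq:relaxed} give $\lambda(s)\ge cs^{p/q}$ for large $s$, so they imply \eqref{eq:Dini}. The converse is false (Example \ref{ex:1}). In Hara's setting, $u$ is his minimal solution, so his energy estimates apply to it. Part (i) also covers measures with a singular part, and it needs no global bound on $\beta$.

Part (ii) fails for every $p>n-1$ (Example \ref{ex:2}). Curves then have positive capacity, so distant pieces of $\sigma$ cannot be made to act together at no cost. This suggests the following modification. Let $B\subset\Omega$ be a closed ball, possibly of radius zero. For $t<\min_Bf$, let $U_t(f)$ be the component of $\{f>t\}$ that contains $B$. Let $T_\sigma(B)\in[0,\infty]$ be the best constant in the \emph{connected trace inequality}
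\begin{equation}\label{eq:conn}
\int_0^{\min_Bf}\sigma(U_t(f))^{1/p}\,dt\le T_\sigma(B)\,\|\nabla f\|_{L^p(w)},\qquad 0\le f\in C_c^\infty(\Omega).
\end{equation}

\begin{theorem}\label{thm:2}
Let $\sigma$ be a nonnegative Radon measure on $\Omega$, and let $B\subset\Omega$ be a closed ball of positive radius. Consider the following statements.
\begin{enumerate}
\item[(a)] $T_\sigma(B)<\infty$.
\item[(b)] Problem \eqref{eq:main} has a solution for every $\A\in\AAA$.
\item[(c)] Problem \eqref{eq:main} has a supersolution for every $\A_a$.
\item[(d)] There is $H<\infty$ such that, for every $\A\in\AAA_b$, problem \eqref{eq:main} has a solution with $\min_Bu\le H$.
\end{enumerate}
Statement {\rm(a)} always implies the others. All four are equivalent under any one of these assumptions:
\begin{enumerate}
\item[(H1)] $p\le n-1$;
\item[(H2)] $\R^n\setminus\Omega$ has finitely many components;
\item[(H3)] $w=1$, and Hardy's inequality $\|f/\dist(\cdot,\partial\Omega)\|_{L^p}\le C\|\nabla f\|_{L^p}$ holds for $f\in C_c^\infty(\Omega)$.
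\end{enumerate}
\end{theorem}

Hardy's inequality holds in every bounded domain when $p>n$ \cite{Lewis}. On the other hand, for $n-1<p\le n$, Example \ref{ex:3} gives a domain in which (b) and (d) hold but (a) fails. Thus, for $w=1$, the equivalence holds in all bounded domains exactly when $p\notin(n-1,n]$.

The proof also identifies the best constant $H$ in (d).

\begin{theorem}\label{thm:3}
Assume that $p\le n-1$ or that $\R^n\setminus\Omega$ is connected. Then, for every closed ball $B\subset\Omega$ of radius $\ge0$,
\[
\sup_{\A\in\AAA}\ \inf\bigl\{\min\nolimits_Bu\colon u\text{ is a supersolution to \eqref{eq:main}}\bigr\}=T_\sigma(B)^{p'}.
\]
The supremum is unchanged if it is restricted to the $\A_a$ with $a-1\in C_c^\infty(\Omega)$.
\end{theorem}

The necessity statements concern a whole class of operators. We do not characterize solvability for one fixed operator. We also give no criterion when (H1)--(H3) all fail.

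Several ideas are borrowed. Estimating solutions through capacities of level sets is Maz'ya's method \cite{Mazya69}, and Lemma \ref{lem:dini} follows the pattern of the Maz'ya--Netrusov criterion \cite{MN}. Connected sets containing a base point occur in resistance estimates on graphs \cite{Thomassen,LMS}. Our lower bounds adapt Rayleigh's shorting method (see \cite{DS}). Iyer, Novikov, Ryzhik and Zlato\v{s} \cite{INRZ} used a related effect, averaging along streamlines, to increase exit times of diffusions.

\subsection*{Organization of the paper}
Sect.~\ref{sec:prelim} lists the known facts that we use. Sect.~\ref{sec:exist} constructs solutions. In Sect.~\ref{sec:short}, we turn a test function with connected level surfaces into a coefficient $a$ that forces all supersolutions to be large. Such test functions are built in Sect.~\ref{sec:sep}. The theorems are proved in Sect.~\ref{sec:proofs}, and Sect.~\ref{sec:ex} contains the examples.

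\subsection*{Notation}
\begin{itemize}
\item $dw=w\,dx$ and $\|\nabla f\|=\|\nabla f\|_{L^p(\Omega;w)}$.
\item $\M_0^+(\Omega)$ is the set of nonnegative Radon measures that vanish on sets of $(p,w)$-capacity zero.
\item $\mu[u]$ is the Riesz measure of $u$.
\end{itemize}
Measures on $\Omega$ are extended by zero to $\R^n$. ``Near $E$'' means ``in a neighborhood of $E$''.

\section{Preliminaries}\label{sec:prelim}

\subsection{Test functions}
We use the weighted Sobolev spaces and capacities of \cite{HKM}. If $f_i\to f$ uniformly, then $U_{t+\eps}(f)\subset U_t(f_i)$ for large $i$, and the same holds for full superlevel sets. By mollification, \eqref{eq:Lp1} and \eqref{eq:conn} therefore extend, with the same constants, to nonnegative Lipschitz functions with compact support in $\Omega$. If $B$ has positive radius, such functions satisfy
\begin{equation}\label{eq:height}
\min\nolimits_Bf\le C_B\|\nabla f\|,\qquad C_B=\capacity_{p,w}(B,\Omega)^{-1/p}<\infty.
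\end{equation}

\subsection{$\A$-superharmonic functions}
On each $D\Subset\Omega$, an operator in $\AAA$ satisfies the assumptions of \cite{HKM}. Hence truncations of $\A$-superharmonic functions are weak supersolutions of the homogeneous equation. The Caccioppoli, local boundedness, weak Harnack and Harnack estimates also hold \cite[Chapters 3, 6 and 7]{HKM}. Their constants depend on $\A$ only through the bound for $\beta$ on the set considered. We need three further facts.

\smallskip
(P1) \emph{Poisson modification} \cite[Theorem 6.31 and Lemma 7.14]{HKM}. Let $u\ge0$ be $\A$-superharmonic in $\Omega$, and let $V\Subset\Omega$ be a smooth open set. There is an $\A$-superharmonic $v$ with $0\le v\le u$ that is $\A$-harmonic in $V$ and equals $u$ outside $V$. In particular, $\mu[v]=\mu[u]$ outside $\cl V$.

\smallskip
(P2) \emph{Compactness} \cite{KM,Mik}, \cite[Theorem 3.1]{TW}. Let $\Omega_k\uparrow\Omega$, and let $u_k\ge0$ be $\A$-superharmonic in $\Omega_k$. A subsequence converges a.e.\ to a function $u$ that is either $\A$-superharmonic or identically infinite. In the first case, $\mu[u_k]\to\mu[u]$ weakly. In both cases, along the subsequence,
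\begin{equation}\label{eq:lsc}
K\subset\{u>t\}\text{ compact}\quad\Longrightarrow\quad u_k>t\text{ on $K$ for large $k$}.
\end{equation}
To see \eqref{eq:lsc}, take $t'>t$ with $u>t'$ near $K$. The subsolutions $(t'-u_k)_+$ tend to zero in $L^p(w)$ near $K$, hence uniformly on $K$ by local boundedness.

\smallskip
(P3) \emph{Measures.} We can write $\sigma=\sigma_0+\sigma_s$, where $\sigma_0\in\M_0^+(\Omega)$ and $\sigma_s$ is carried by a Borel set of capacity zero \cite{FST}. There are increasing compact sets $F_k$ that exhaust $\sigma_0$-almost all of $\Omega$ and satisfy $\mathbf 1_{F_k}\sigma_0\in(H_0^{1,p}(\Omega;w))^*$ \cite[Theorem 3.2]{Hara}. Finally, let $D\Subset\Omega$ be a domain, let $v\ge0$ be $\A$-superharmonic in $D$, and let $0\le\nu\le\mu[v]$ with $\nu\in(H_0^{1,p}(D;w))^*$. Then the $H_0^{1,p}(D;w)$-solution with datum $\nu$ lies below $v$ \cite[Theorem 3.5]{Hara}.

\subsection{Simple domains}
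We call a domain $G\subset\R^n$ \emph{simple} if it is one of the two sides of a compact connected smooth hypersurface contained in $\Omega$. It may be unbounded, and it need not lie in $\Omega$. For simple domains, we write $G\prec G'$ if $\cl G\subset G'$ and $\cl{G'}\setminus G\subset\Omega$.

\begin{lemma}\label{lem:top}
Let $U\subset\R^n$ be a smooth domain with compact boundary in $\Omega$, and let $Y$ be a component of $\R^n\setminus\cl U$. Then $\R^n\setminus\cl Y$ is simple.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of $\partial Y$. By the Jordan--Brouwer theorem, $U$ and $Y$ lie on opposite sides of $\Sigma$. If $\Sigma'$ were a second component, then $U\cup\Sigma'\cup Y$ would be connected and disjoint from $\Sigma$, which is impossible. So $Y$ is one side of $\Sigma$.
\end{proof}

\section{Existence of solutions}\label{sec:exist}

We begin with an a priori estimate for variational solutions.

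\begin{lemma}\label{lem:apriori}
Let $\A\in\AAA$, let $D\Subset\Omega$ be a domain, and let $\nu\in(H_0^{1,p}(D;w))^*$ be a nonnegative measure with compact support in $D$. Let $u\in H_0^{1,p}(D;w)$ be the lower semicontinuous regularization of the weak solution with datum $\nu$, extended by zero. Then, for all closed balls $B\subset\Omega$, $h>0$ and $m\ge0$,
\[
\min\nolimits_Bu\le T_\nu(B)^{p'},\qquad\bigl(1-C_\nu(m)^ph^{1-p}\bigr)\,\nu(\{u>h\})\le m.
\]
\end{lemma}

\begin{proof}
For the first estimate, let $0<h<\min_Bu$. Put $\tau=h/N$. For $0\le j\le N$, set
\[
U^j=U_{j\tau}(u),\qquad m_j=\nu(U^j),\qquad\phi_j=\mathbf 1_{U^j}\min\{u/\tau-j,1\}.
\]
The function $(u-j\tau)_+$ is quasicontinuous and vanishes outside the open set $\{u>j\tau\}$. By \cite[Theorem 4.5]{HKM}, it has zero boundary values on each component of that set. Hence $\phi_j\in H_0^{1,p}(D;w)$, and
\[
\tau^{p-1}\|\nabla\phi_j\|^p\le\int\A(x,\nabla u)\cdot\nabla\phi_j\,dx=\int\phi_j\,d\nu\le m_j.
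\]
In particular, $m_j>0$. Let $d_j=\tau m_j^{-1/p}$. The gradients $\nabla\phi_j$ live on disjoint sets, so $\|\nabla\sum_{j<N}d_j\phi_j\|^p\le h$.

Choose connected compact sets $K_0\supset\dots\supset K_{N-1}\supset B$ with $K_j\subset U^{j+1}$. Since $\phi_j=1$ on $U^{j+1}$, we can approximate $\phi_j$ in norm by nonnegative functions in $C_c^\infty(D)$ that equal one on $K_j$. (Use $\eta+(1-\eta)\varphi_i$, where $\varphi_i\to\phi_j$ and $\eta\in C_c^\infty(U^{j+1})$ is a cutoff for $K_j$.) The resulting approximations of $\sum d_j\phi_j$ are at least $d_0+\dots+d_j$ on $K_j$. Thus \eqref{eq:conn} gives $\sum_jd_j\nu(K_j)^{1/p}\le T_\nu(B)h^{1/p}$. Let $K_j$ exhaust $U^{j+1}$. By the arithmetic--geometric mean inequality,
\[
h\Bigl(\frac{m_N}{m_0}\Bigr)^{\frac1{pN}}\le\tau\sum_{j<N}\Bigl(\frac{m_{j+1}}{m_j}\Bigr)^{\frac1p}\le T_\nu(B)\,h^{1/p}.
\]
The numbers $m_0$ and $m_N$ do not depend on $N$. Letting $N\to\infty$ gives $h\le T_\nu(B)^{p'}$.

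For the second estimate, we may assume that $s:=\nu(\{u>h\})>m$. Repeat the argument with $U^j=\{u>j\tau\}$, dropping the requirements that $K_j$ be connected and contain $B$. Use \eqref{eq:Lp1} in place of \eqref{eq:conn}. Since $m_{j+1}-m\ge(1-m/s)m_{j+1}$, we obtain $(1-m/s)^{1/p}h\le C_\nu(m)h^{1/p}$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:approx}
There are nonnegative measures $\sigma_k\in(H_0^{1,p}(\Omega;w))^*$ with compact support in $\Omega$ such that $\sigma_k\to\sigma$ weakly and
\[
C_{\sigma_k}(m)\le C_\sigma(m),\qquad\limsup_{k\to\infty}T_{\sigma_k}(B)\le T_\sigma(B)
\]
for all $m\ge0$ and all closed balls $B$ of positive radius. If $\sigma\in\M_0^+(\Omega)$, then $\sigma_k\le\sigma$.
\end{lemma}

\begin{proof}
Use the notation of (P3). Choose increasing compact sets $N_k$ of capacity zero that exhaust $\sigma_s$-almost all of $\Omega$. Choose $0\le\chi_k\in C_c^\infty(\Omega)$ and $r_k<1/k$ such that $\|\nabla\chi_k\|<1/k$ and $\chi_k\ge1$ on $B(y,2r_k)$ for all $y\in N_k$. Define
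\[
\sigma_k=\mathbf 1_{F_k}\sigma_0+\nu_k,\qquad\nu_k(E)=\int_{N_k}\frac{w(E\cap B(y,r_k))}{w(B(y,r_k))}\,d\sigma_s(y).
\]
The measure $\nu_k$ has a bounded density with respect to $w$, and $\sigma_k\to\sigma$ weakly by dominated convergence.

Let $f\ge0$ be a test function, let $h=\min_Bf$, and put $g=f+h\chi_k$. For $t<h$, the set $U_t(g)$ contains $U_t(f)$ and every ball $B(y,r_k)$, $y\in N_k$, that meets $U_t(f)$. Hence $\sigma_k(U_t(f))\le\sigma(U_t(g))$. By \eqref{eq:height}, $T_{\sigma_k}(B)\le(1+C_B/k)T_\sigma(B)$.

Next put $g=f+(\max f)\chi$, where $\chi\ge0$, $\chi\ge1$ on $N_k$, and $\|\nabla\chi\|$ is arbitrarily small. For $t<\max f$,
\[
\sigma_k(\{f>t\})\le\sigma_0(\{f>t\})+\sigma_s(N_k)\le\sigma(\{g>t\}).
\]
This gives $C_{\sigma_k}(m)\le C_\sigma(m)$.
\end{proof}

\begin{lemma}\label{lem:dini}
Let $\kappa_j=(2^j/\lambda(2^j))^{1/(p-1)}$. Then, for every integer $k$,
\[
c(p)\sum_{j>k}\kappa_j\le C_\sigma(2^k)^{p'}\le2^{\frac1{p-1}}\sum_{j\ge k}\kappa_j.
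\]
In particular, Theorem \ref{thm:1}{\rm(iii)} holds. Moreover, if $C_\sigma(m)$ is finite for one $m$, then $C_\sigma(m)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
For a test function $f\ge0$, let $h_j=\sup\{t\ge0\colon\sigma(\{f>t\})>2^j\}$, with $\sup\emptyset=0$. If $h_j>h_{j+1}$, then $\sigma(\{f\ge h_j\})\ge2^j$, and truncation gives
\[
(h_j-h_{j+1})^p\lambda(2^j)\le\int_{\{h_{j+1}<f<h_j\}}|\nabla f|^p\,dw.
\]
For $m=2^k$, the left-hand side of \eqref{eq:Lp1} is at most $\sum_{j\ge k}2^{(j+1)/p}(h_j-h_{j+1})$. H\"older's inequality gives the upper bound.

For the lower bound, take finitely many $j>k$ with $\lambda(2^j)<\infty$, and arbitrary numbers $h_j\ge0$. Choose test functions $\phi_j\ge0$ with $\sigma(\{\phi_j\ge1\})\ge2^j$ and with $\|\nabla\phi_j\|^p$ close to $\lambda(2^j)$. The function $f=\max_jh_j\phi_j$ satisfies $\|\nabla f\|^p\le\sum h_j^p\|\nabla\phi_j\|^p$ and
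\[
\bigl(\sigma(\{f>t\})-2^k\bigr)_+^{1/p}\ge c\sum_{j\colon h_j>t}2^{j/p}.
\]
Hence $c\sum h_j2^{j/p}\le C_\sigma(2^k)\bigl(\sum h_j^p\lambda(2^j)\bigr)^{1/p}$, and duality gives the lower bound. The last assertions follow because $\lambda$ and $C_\sigma$ are monotone.
\end{proof}

\begin{proposition}\label{prop:exist}
Assume that $T_\sigma(B_0)<\infty$ for some closed ball $B_0$ of positive radius, and let $\A\in\AAA$. Then \eqref{eq:main} has a solution $u$ with $\min_Bu\le T_\sigma(B)^{p'}$ for all closed balls $B\subset\Omega$ of radius $\ge0$. It is minimal if $\sigma\in\M_0^+(\Omega)$. If $C_\sigma(m)<\infty$ for some $m$, then $u$ satisfies \eqref{eq:distr} and \eqref{eq:BC}.
\end{proposition}

\begin{proof}
Take $\sigma_k$ from Lemma \ref{lem:approx}. Choose domains $\Omega_k\Subset\Omega$ that increase to $\Omega$, with $\Omega_k$ containing the support of $\sigma_k$. Let $u_k\in H_0^{1,p}(\Omega_k;w)$ be the solution with datum $\sigma_k$, and let $u$ be a limit given by (P2).

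By \eqref{eq:lsc} and Lemmas \ref{lem:apriori} and \ref{lem:approx}, $\min_Bu\le T_\sigma(B)^{p'}$ for balls of positive radius. So $u\not\equiv\infty$ and $\mu[u]=\sigma$. The bound at a point $x$ follows from lower semicontinuity, because $T_\sigma(B)\le T_\sigma(\{x\})$ when $x\in B$. If $\sigma\in\M_0^+(\Omega)$, then $u_k$ lies below every supersolution by (P3), so $u$ is minimal.

By \eqref{eq:lsc} and weak convergence, $\sigma(\{u>t\})\le\liminf_k\sigma_k(\{u_k>t\})$. Hence Lemma \ref{lem:apriori} yields \eqref{eq:distr}. Given $\eps>0$, use Lemma \ref{lem:dini} to choose $m$ with $2C_\sigma(m)^p\le\eps^{p-1}$. Testing with $z_k=\min\{(u_k-\eps)_+,l\}$ gives
\[
\|\nabla z_k\|^p\le l\,\sigma_k(\{u_k>\eps\})\le2lm.
\]
Therefore the a.e.\ limit of $z_k$ belongs to $H_0^{1,p}(\Omega;w)$.
\end{proof}

\section{Fluxes and short circuits}\label{sec:short}

In this section $\A=\A_a$. Let $v\ge0$ be $\A$-superharmonic in $\Omega$ and $\A$-harmonic in a neighborhood $V$ of $\partial G$, where $G$ is simple. Its \emph{flux} out of $G$ is
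\[
\F_G(v)=\int_V\A(x,\nabla v)\cdot\nabla\psi\,dx,
\]
where $\psi$ is any smooth function equal to $\mathbf 1_G$ outside a compact subset of $V$. The value does not depend on $\psi$. Whenever the fluxes are defined, the definition of the Riesz measure gives
\begin{equation}\label{eq:flux}
\begin{aligned}
\F_{G'}(v)-\F_G(v)&=\mu[v](G'\setminus G)&&\text{if }G\prec G',\\
\F_G(v)&=\mu[v](G)&&\text{if }\cl G\subset\Omega.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:flux}
Let $G\prec G'$. Let $v\ge0$ be $\A_a$-superharmonic in $\Omega$ and $\A_a$-harmonic near $\partial G\cup\partial G'$. Let $0\le\phi\le1$ be Lipschitz, with $\phi=1$ near $\cl G$ and $\phi=0$ near $\R^n\setminus G'$. Then
\[
\F_G(v)\le\Bigl(\max_{\partial G}v-\min_{\partial G'}v\Bigr)_+^{p-1}\int_\Omega a|\nabla\phi|^p\,dw.
\]
\end{lemma}

\begin{proof}
Fix $d>(\max_{\partial G}v-\min_{\partial G'}v)_+$. Choose $b<\min_{\partial G'}v$ and $\eps>0$ with $\max_{\partial G}v<b+d-\eps$. Put $R=G'\setminus\cl G$. Take a compact set $E\subset R$ so large that $R\setminus E$ consists of two parts. In the part near $\partial G$, we have $\phi=1$, $v<b+d-\eps$, and $v$ is $\A$-harmonic. In the part near $\partial G'$, we have $\phi=0$ and $v>b$.

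Let $\varphi$ minimize $\int_Ra|\nabla\varphi|^p\,dw$ among the functions in $H^{1,p}(R;w)$ that equal $\phi$ a.e.\ outside $E$. Then $0\le\varphi\le1$. Set
\[
g=b+d\varphi,\qquad\tilde v=\min\{v,b+d\},\qquad\psi=\min\{(g-\tilde v)_+/\eps,1\}.
\]
Then $\psi=\phi=\varphi$ in $R\setminus E$. Let $0\le\psi_0\le1$ be a cutoff as in the definition of $\F_G$, equal to one near $\cl G$ and supported in the union of $\cl G$ and the first part of $R\setminus E$. The function $\psi-\psi_0$ is nonnegative and has compact support in $R$. We use in turn that $\tilde v$ is a weak supersolution, the monotonicity of $\A$, and the Euler--Lagrange equation for $\varphi$:
\[
\begin{split}
\F_G(v)&\le\int_R\A(x,\nabla\tilde v)\cdot\nabla\psi\,dx\le\int_R\A(x,\nabla g)\cdot\nabla\psi\,dx\\
&=d^{p-1}\int_Ra|\nabla\varphi|^p\,dw\le d^{p-1}\int_Ra|\nabla\phi|^p\,dw.
\end{split}
\]
Letting $d$ decrease completes the proof.
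\end{proof}

A \emph{plate} $P$ is a closed ball in $\Omega$ of radius $\ge0$, or the closure of a simple domain. We also require that the closed set $X=\R^n\setminus(\Omega\cup P)$ be nonempty. Let $\LL(P)$ be the set of Lipschitz functions $f\ge0$ on $\R^n$ that vanish near $X$ and are equal on $P$ to their maximum $h_f$. For such $f$, let $U_t(f)$ be the component of $\{f>t\}$ containing $P$. For a measure $0\le\nu\le\sigma$ with $\nu(P)<\infty$, put
\[
J_\nu(f)=\int_0^{h_f}\nu(U_t(f))^{1/p}\,dt.
\]
We call $f\in\LL(P)$ \emph{separating} if it is smooth, is constant near $P$, and vanishes near a closed \emph{connected} set $F\supset X$. In that case, $\{0<f<h_f\}\Subset\Omega$.

Let $f$ be separating, and let $t\in(0,h_f)$ be a regular value. Let $Y_t$ be the component of $\R^n\setminus\cl{U_t(f)}$ containing $F$. By Lemma \ref{lem:top}, $G(t):=\R^n\setminus\cl{Y_t}$ is simple, and
\begin{equation}\label{eq:Gt}
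U_t(f)\subset G(t),\qquad\partial G(t)\subset\{f=t\},\qquad\cl{G(t)}\setminus P\subset\Omega.
\end{equation}
If $s<t$, then $\cl{Y_s}$ is connected, contains $F$, and avoids $U_s(f)\supset\cl{U_t(f)}$. So $\cl{Y_s}\subset Y_t$, and hence $G(t)\prec G(s)$.

The next lemma makes the surfaces $\partial G(t)$ almost perfectly conducting.

\begin{lemma}\label{lem:short}
Let $f\in\LL(P)$ be separating, with $\|\nabla f\|\le1$ and $0<J<J_\nu(f)$. Put $R=\{0<f<h_f\}$. Then there are
\begin{itemize}
\item a function $\theta\ge1$ with $\theta-1\in C_c^\infty(R)$,
\item a smooth open set $V\Subset R$, and
\item simple domains $G_0\prec\dots\prec G_N$ of the form $G(t)$, with $\partial G_j\subset V$,
\end{itemize}
with the following property. Let $a=\theta$ on $R$. Let $v\ge0$ be $\A_a$-superharmonic in $\Omega$ and $\A_a$-harmonic in $V$. If $\F_{G_j}(v)\ge\nu(G_j\setminus\cl V)$ for all $j<N$, then $\min_{\partial G_0}v>J^{p'}$.
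\end{lemma}

\begin{proof}
By Sard's theorem and the monotonicity of $t\mapsto\nu(U_t(f))$, there are regular values $h_f>t_0>\dots>t_N>0$ with $\nu(\{f=t_j\})=0$, $\nu(U_{t_0}(f))>0$ and
\[
\sum_{j<N}(t_j-t_{j+1})\,\nu(U_{t_j}(f))^{1/p}>J.
\]
Put $G_j=G(t_j)$. Choose $\eps>0$ such that the intervals $I_j=[t_j-2\eps,t_j+2\eps]$ are disjoint subsets of $(0,h_f)$ and consist of regular values. Set
\[
V=\bigcup_j\{|f-t_j|<\eps\},\qquad m_j=\nu(U_{t_j}(f)\setminus\cl V),\qquad\tau_j=t_j-t_{j+1}-4\eps.
\]
For small $\eps$, we have $m_j>0$ and $J_1:=\sum_{j<N}\tau_jm_j^{1/p}>J$. Let $\theta\ge1$ be a smooth function of $f$ that equals a large constant $M$ on $V$ and equals one where $f\notin\bigcup I_j$. Constants below do not depend on $M$, $a$ or $v$.

Let $\phi_j$ equal $1$ on $\cl{G_j}$, equal $0$ outside $G_{j+1}$, and equal
\[
\min\{(f-t_{j+1}-2\eps)_+/\tau_j,1\}
\]
in between. We have $a=1$ a.e.\ where $\nabla\phi_j\ne0$. Thus $c_j=\int a|\nabla\phi_j|^p\,dw$ satisfies $\sum_{j<N}\tau_j^pc_j\le\|\nabla f\|^p\le1$. Write $A_j=\max_{\partial G_j}v$ and $b_j=\min_{\partial G_j}v$. Lemma \ref{lem:flux} gives $0<m_j\le(A_j-b_{j+1})_+^{p-1}c_j$. In particular, $A_j>b_{j+1}$. By H\"older's inequality and $b_N\ge0$,
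\begin{equation}\label{eq:chain}
J_1^{p'}\le\sum_{j<N}(A_j-b_{j+1})\le b_0+\sum_{j<N}(A_j-b_j).
\end{equation}

Suppose that $b_0\le J^{p'}$. Fix domains $V_j$ with $\partial G_j\subset V_j\Subset V$. Since $a$ is constant in $V$, the function $v$ solves the $(p,w)$-Laplace equation there. Harnack's inequality gives $\sup_{V_j}v\le Cb_j$, so $b_{j+1}<Cb_j$. By induction, $v<k$ on all $V_j$ for a constant $k$.

Fix a smooth function $\eta$ of $f$, with $0\le\eta\le1$ and compact support in $R$, that equals one where $t_N-2\eps\le f\le t_0+2\eps$. Then $a=1$ wherever $\nabla\eta\neq0$. Testing the weak supersolution $\min\{v,k\}$ with $(k-v)_+\eta^p$ gives
\[
M\int_{V_j}|\nabla v|^p\,dw\le\int a\,\eta^p|\nabla\min\{v,k\}|^p\,dw\le(pk)^p\|\nabla\eta\|^p.
\]
Cover $\partial G_j$ by finitely many small balls in $V_j$. By local boundedness and the Poincar\'e inequality, the oscillation of $v$ on each ball is at most $CM^{-1/p}$. Since $\partial G_j$ is connected, $A_j-b_j\le CM^{-1/p}$. For large $M$, this contradicts \eqref{eq:chain}, because $J_1>J$.
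\end{proof}

\section{Construction of separating functions}\label{sec:sep}

\begin{lemma}\label{lem:wire}
Let $p\le n-1$. Let $O\subset\R^n$ be a domain, and let finitely many nonempty open subsets of $O$ be given. There is a connected finite union of segments $\Gamma\subset O$ that meets each of them and has $\sigma(\Gamma)=0$. Moreover, there are $\chi_i\in C_c^\infty(O)$ with $0\le\chi_i\le1$ and $\chi_i=1$ near $\Gamma$, whose supports shrink to $\Gamma$, such that $\int|\nabla\chi_i|^p\,dw\to0$.
\end{lemma}

\begin{proof}
Take any connected finite union of segments $\Gamma_0\subset O$ that meets the given sets. Segments have zero unweighted $p$-capacity, so suitable $\chi_i$ exist for $\Gamma_0$ and $w=1$. By Fubini's theorem,
\[
\int_{|y|<1}\int|\nabla\chi_i(x-y)|^pw(x)\,dx\,dy\le C\int|\nabla\chi_i|^p\,dx\to0,\qquad\int\sigma(\Gamma_0+y)\,dy=0.
\]
After passing to a subsequence, $\Gamma=\Gamma_0+y$ works for almost every small $y$.
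\end{proof}

\begin{lemma}\label{lem:sep}
Let $P$ be a plate, let $g\in\LL(P)$ with $h_g>0$, and let $0\le\nu\le\sigma$ with $\nu(P)<\infty$.
\begin{enumerate}
\item[(a)] Suppose that $X$ is connected or $p\le n-1$. For each $\eps>0$, there is a separating $f$ with $h_f\le h_g$, $\|\nabla f\|\le\|\nabla g\|+\eps$ and $J_\nu(f)\ge J_\nu(g)-\eps$.
\item[(b)] Suppose that $p>n-1$, that {\rm(H3)} holds, and that $P$ is the closure of a simple domain. There is a separating $f$ with $h_f\le h_g$, $\|\nabla f\|\le C(\|\nabla g\|+h_g)$ and $J_\nu(f)\ge J_\nu(g)/3$. The constant $C$ does not depend on $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find $f\in\LL(P)$ that vanishes near a closed connected set $F\supset X$. Indeed, we can then truncate $f$ slightly below $h_f$ and mollify. This increases $\|\nabla f\|$, and decreases $J_\nu(f)$, by arbitrarily small amounts.

(a) If $X$ is connected, take $F=X$. Otherwise $p\le n-1$, so $n\ge3$. Cover $X$ by finitely many closed balls, together with the complement of a large open ball if $X$ is unbounded, all lying in the interior of $\{g=0\}$. Apply Lemma \ref{lem:wire} in the domain $\R^n\setminus P$ to the interiors of these pieces. Their union with $\Gamma$ is a closed connected set $F$. The functions $f_i=g(1-\chi_i)\in\LL(P)$ vanish near $F$, and $\limsup\|\nabla f_i\|\le\|\nabla g\|$.

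Since $n\ge3$, the open set $U_t(g)\setminus\Gamma$ is connected. Each of its compact subsets therefore lies in $U_t(f_i)$ for large $i$. As $\nu(\Gamma)=0$, Fatou's lemma gives $\liminf J_\nu(f_i)\ge J_\nu(g)$.

(b) We keep a tree of Whitney cubes and cut along all other faces. Write $h=h_g$. Fix $\rho>0$ so small that $\dist(P,X)>2\rho$ and $Z'=\{\dist(\cdot,P)>\rho\}$ is connected. Put $d=\min\{\dist(\cdot,X),\rho\}$.

For $y\in[0,\rho)^n$, consider the closed dyadic cubes generated by the lattice $y+\rho\mathbb Z^n$. Those that are maximal subject to $10n\,\ell(Q)\le\min_Qd$ tile $\R^n\setminus X$. Let $B_Q$ be the ball concentric with $Q$ of radius $2\sqrt n\,\ell(Q)$. These balls have bounded overlap, and $d\approx\ell(Q)$ on $B_Q$.

Let $Q^\circ=(1-\gamma)Q$ be the concentric smaller cube. The side length of the cube containing a given point takes boundedly many values as $y$ varies. So, for small $\gamma=\gamma(n)$, each point outside $X$ lies in $\bigcup Q^\circ$ for at least half of all $y$. Averaging, and using $s^{1/p}\ge s$ on $[0,1]$, we can fix $y$ with
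\begin{equation}\label{eq:half}
\int_0^h\nu\Bigl(U_t(g)\cap\bigcup Q^\circ\Bigr)^{1/p}dt\ge\tfrac12J_\nu(g).
\end{equation}

The union of $X$ and all cubes meeting $Z'$ is closed and connected. Let $O_0$ be the component of its complement that contains $P$. Then $\R^n\setminus O_0$ is connected, and $\{\dist(\cdot,P)<0.9\rho\}\subset O_0\subset\R^n\setminus Z'$. Call $Q$ a \emph{root cube} if $\interior Q\subset O_0$. All other cubes are disjoint from $O_0$. Put $g_Q=h$ for root cubes. For the others, put
\[
g_Q=\sup\{t<h\colon U_t(g)\cap Q\ne\emptyset\},\qquad\sup\emptyset=0.
\]

Suppose that $U_t(g)$ meets a non-root cube $Q$. Being connected, it meets each sphere concentric with $Q$ whose radius is between $\sqrt n\,\ell(Q)$ and $2\sqrt n\,\ell(Q)$. Since $p>n-1$, Morrey's inequality holds on these spheres. Integrating it over the radius gives
\[
\ell(Q)^{n-p}g_Q^p\le C\int_{B_Q}\bigl(|\nabla g|^p+g^pd^{-p}\bigr)\,dx.
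\]
Apply Hardy's inequality to $\zeta g$, where $\zeta$ is a fixed cutoff with $\zeta=0$ on $P$ and $\zeta=1$ where $\dist(\cdot,P)\ge\rho/4$. We obtain
\begin{equation}\label{eq:whitney}
\sum_{Q\text{ non-root}}\ell(Q)^{n-p}g_Q^p\le C(\|\nabla g\|+h)^p.
\end{equation}

Only finitely many non-root cubes have $g_Q>0$. Each such $Q$ is joined to a root cube by a chain of cubes $Q'$ with $g_{Q'}\ge g_Q$, in which consecutive cubes share an $(n-1)$-dimensional face of the smaller one. To see this, follow a path in $U_t(g)$, with $t$ slightly below $g_Q$, that avoids all $(n-2)$-dimensional faces. Hence we can list these cubes as $Q_1,\dots,Q_k$ so that $Q_i$ shares such a face $S_i$ with a root cube or an earlier cube $Q_i'$, and $g_{Q_i'}\ge g_{Q_i}$.

Let $S_i^\circ$ be the relative interior of $S_i$. Define the open sets $O_i=O_{i-1}\cup\interior Q_i\cup S_i^\circ$, and put $F_i=\R^n\setminus O_i$. Then $F_{i-1}=F_i\cup Q_i$, and $F_i\cap Q_i=\partial Q_i\setminus S_i^\circ$ is connected. So a separation of $F_i$ would give a separation of $F_{i-1}$. By induction, $F:=F_k\supset X$ is connected.

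Let $0\le\varphi_Q\le1$ be a cutoff for $Q$ in $B_Q$, with $|\nabla\varphi_Q|\le C/\ell(Q)$. Define $f=0$ on $X$, and elsewhere
\[
f=\eta\max_Qg_Q\varphi_Q,\qquad\eta=\min\Bigl\{\Bigl(\frac{\dist(\cdot,F)}{\gamma'd}-1\Bigr)_+,1\Bigr\}.
\]
Take $\gamma'=\gamma'(n)$ small. Then $\eta=1$ on the cubes meeting $P$, and on $Q^\circ$ for all root cubes and all $Q_i$. Also $\eta=1$ on the segments joining the centers of two cubes to the center of their common face, if that face is some $S_i$ or lies between two root cubes.

Thus $f\in\LL(P)$, $f$ vanishes near $F$, and $U_t(f)\supset U_t(g)\cap\bigcup Q^\circ$. By \eqref{eq:half}, $J_\nu(f)\ge J_\nu(g)/2$. Finally, $|\nabla f|\le C\sum g_Q\ell(Q)^{-1}\mathbf 1_{B_Q}$ outside $P$. The root cubes with $B_Q\not\subset P$ are boundedly many and have $\ell(Q)\approx\rho$. So \eqref{eq:whitney} gives the bound for $\|\nabla f\|$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

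\begin{proof}[Proof of Theorem \ref{thm:3}]
The inequality ``$\le$'' follows from Proposition \ref{prop:exist}. For the converse, let $0<J<T_\sigma(B)$. Choose a test function $g$ in \eqref{eq:conn} with $\|\nabla g\|<1$ for which the left-hand side exceeds $J$. After truncation at $\min_Bg$, it belongs to $\LL(B)$. Lemma \ref{lem:sep}(a) gives a separating $f$ with $\|\nabla f\|\le1$ and $J_\sigma(f)>J$. Apply Lemma \ref{lem:short} with $\nu=\sigma$, and put $a=\theta$.

Let $u$ be a supersolution for $\A_a$, and let $v$ be its Poisson modification in $V$. We have $\cl{G_j}\subset\Omega$ by \eqref{eq:Gt}. So \eqref{eq:flux} gives $\F_{G_j}(v)\ge\sigma(G_j\setminus\cl V)$. Hence $v>J^{p'}$ on $\partial G_0$. By the minimum principle, $u\ge v\ge J^{p'}$ on $B\subset G_0$.
\end{proof}

To exclude supersolutions altogether, we must repeat this construction closer and closer to $\partial\Omega$. When $\partial\Omega$ is disconnected, some flux then escapes toward the other boundary components. The next proof compensates for this loss.

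\begin{proposition}\label{prop:stage}
Assume one of {\rm(H1)--(H3)}, and let $T_\sigma(B)=\infty$ for a closed ball $B$ of positive radius. Let $H>0$, let $K_0\subset\Omega$ be compact, and let $a_0\ge1$ be smooth with $a_0=1$ outside $K_0$. Then there are a compact set $K_1$, with $K_0\subset K_1\subset\Omega$, and a smooth $a_1\ge1$ such that:
\begin{itemize}
\item $a_1=a_0$ on $K_0$, and $a_1=1$ outside $K_1$;
\item if $a=a_1$ on $K_1$, then every supersolution $u$ to \eqref{eq:main} for $\A_a$ satisfies $\min_Bu>H$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of an end.} Let $K\subset\Omega$ be the closure of a smooth domain containing $K_0\cup B$. Under (H2), take $K$ so large that distinct components of $\R^n\setminus\Omega$ lie in distinct components of $\R^n\setminus K$.

Choose test functions $f_i$ with $\|\nabla f_i\|\le1$ for which the left-hand side of \eqref{eq:conn} tends to infinity. Truncate them at $h_i=\min_Bf_i\le C_B$. Since $\sigma(K)<\infty$, one of the finitely many components $Z$ of $\R^n\setminus K$ satisfies
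\[
\sup_i\int_0^{h_i}\sigma(U_t(f_i)\cap Z)^{1/p}\,dt=\infty.
\]
In particular, $\sigma(Z)=\infty$. So $X=Z\setminus\Omega$ is nonempty, and it is connected under (H2). The domain $G_*=\R^n\setminus\cl Z$ is simple by Lemma \ref{lem:top}. We claim the following.

\smallskip
$(*)$ \emph{Let $G_*\prec G$, $P=\cl G$ and $\nu=\mathbf 1_{\Omega\setminus P}\sigma$. Then there are separating $f\in\LL(P)$ with $\|\nabla f\|\le1$, with $h_f\le C_B$, and with $J_\nu(f)$ arbitrarily large.}
\smallskip

Indeed, $\R^n\setminus(\Omega\cup P)=X$ and $\sigma(P\cap Z)<\infty$. Fix $\eta\in\LL(P)$ with $h_\eta=1$, and put $g_i=\max\{f_i,h_i\eta\}\in\LL(P)$. The norms $\|\nabla g_i\|$ are bounded, and
\[
\nu(U_t(g_i))\ge\sigma(U_t(f_i)\cap Z)-\sigma(P\cap Z).
\]
So $\sup_iJ_\nu(g_i)=\infty$. Apply Lemma \ref{lem:sep} and divide by a constant to obtain $(*)$.

\emph{Step 2: bounds on a fixed surface.} Let $G\supset G_*$ be simple, and let $W\Subset\Omega$ be a thin tubular neighborhood of $\partial G$. There are a compact set $E\subset\Omega\cap\cl{G\cup W}$ and a constant $L>0$ with the following property. Suppose that $a=a_0$ on $E$, that $u\ge0$ is $\A_a$-superharmonic with $\min_Bu\le H$, and that $0\le v\le u$ is $\A_a$-harmonic in $W$. Then
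\[
\max_{\partial G}v+|\F_G(v)|\le L.
\]
Indeed, $\Omega\cap(G\cup W)$ is connected, because $\Omega$ and $W$ are. Take a domain $D$ compactly contained in it that contains $B$ and a ball $B'\subset W$. Put $E=\cl D\cup\cl W$. The weak Harnack inequality in $D$ gives $\inf_{B'}u\le CH$. The Harnack and Caccioppoli inequalities for $v$ in $W$ then give the claim.

\emph{Step 3: the coefficient.} Apply Step 2 to $G_*$ and a tubular neighborhood $W_*$, obtaining $E_*$ and $L_*$. Put $P_1=\cl{G_*\cup W_*}$. By $(*)$, some separating $f\in\LL(P_1)$ has a regular value $t$ with $\sigma(U_t(f)\setminus P_1)>L_*$. Let $G'=G(t)$, so that $G_*\prec G'$. Choose a tubular neighborhood $W'$ of $\partial G'$, with closure disjoint from $P_1$, so thin that
\begin{equation}\label{eq:reserve}
\sigma\bigl(G'\setminus(P_1\cup\cl{W'})\bigr)>L_*.
\end{equation}
Apply Step 2 to $G'$ and $W'$, obtaining $E'$ and $L'$.

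Put $P_2=\cl{G'\cup W'}$ and $\nu=\mathbf 1_{\Omega\setminus P_2}\sigma$. By $(*)$, we can apply Lemma \ref{lem:short} to $P_2$ and $\nu$ with $J^{p'}=L'$. This gives $R$, $\theta$, $V$ and $G_j$. Define
\[
a_1=a_0\theta,\qquad K_1=K_0\cup E_*\cup E'\cup\cl R.
\]
Since $R\cap P_2=\emptyset$, we have $a_1=a_0$ on $K_0\cup E_*\cup E'$ and $a_1=\theta$ on $R$.

Let $a=a_1$ on $K_1$, and suppose that $u$ is a supersolution with $\min_Bu\le H$. Let $v$ be its Poisson modification in $W_*\cup W'\cup V$. Step 2, \eqref{eq:flux} and \eqref{eq:reserve} give $\F_{G'}(v)>0$. By \eqref{eq:flux} again, $\F_{G_j}(v)\ge\nu(G_j\setminus\cl V)$. Lemma \ref{lem:short} and Step 2 now yield
\[
\min_{\partial G_0}v>L'\ge\max_{\partial G'}v.
\]
Lemma \ref{lem:flux}, applied to $G'\prec G_0$, gives $\F_{G'}(v)\le0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:exist}, (a) implies (b) and (d). Clearly (b) implies (c). Now assume one of (H1)--(H3), and let $T_\sigma(B)=\infty$. Proposition \ref{prop:stage} with $a_0=1$ shows that (d) fails.

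Next, apply that proposition repeatedly with $H=1,2,\dots$. At the $i$th stage, start from the previous coefficient, and let $K_0$ be the union of the previous set $K_1$ and $\{x\in\Omega\colon\dist(x,\partial\Omega)\ge1/i\}$. The coefficients stabilize on compact sets to a smooth $a\ge1$. A supersolution for $\A_a$ would satisfy $\min_Bu>i$ for all $i$. This is impossible, since $\A$-superharmonic functions are finite a.e. So (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Part (iii) is contained in Lemma \ref{lem:dini}. Fix a closed ball $B\subset\Omega$ of positive radius. By \eqref{eq:height}, $T_\sigma(B)\le C_\sigma(m)+C_Bm^{1/p}$. So (i) follows from Proposition \ref{prop:exist}.

For (ii), Theorem \ref{thm:2} gives $T_\sigma(B)<\infty$. Fix $0\le\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $B$. Let $0\le f\in C_c^\infty(\Omega)$ with $\|\nabla f\|\le1$. Let $0<t_1<\dots<t_N<1$ be regular values of $f$, and put $t_0=0$. Each set $\{f>t_j\}$, $j\ge1$, has finitely many components.

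By Lemma \ref{lem:wire}, there is a connected set $\Gamma$ that meets $B$ and all these components, together with $0\le\chi\in C_c^\infty(\Omega)$ such that $\chi=1$ on $\Gamma$ and $\|\nabla\chi\|\le1$. The function $g=f+\eta+\chi$ satisfies $U_t(g)\supset\{f>t_j\}$ for $t<t_j$. Hence
\[
\sum_j(t_j-t_{j-1})\,\sigma(\{f>t_j\})^{1/p}\le T_\sigma(B)(2+\|\nabla\eta\|)=:C.
\]
Refining the partition gives $\int_0^1\sigma(\{f>t\})^{1/p}\,dt\le C$. In particular, $\sigma(\{f>1\})\le C^p$. For $m=C^p$, the integrand in \eqref{eq:Lp1} thus vanishes for $t\ge1$. By homogeneity, $C_\sigma(m)\le C$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:1}
Let $\delta=\dist(\cdot,\partial\Omega)$, and assume that $\int|f|^p\delta^{-p}\,dw\le C\|\nabla f\|^p$ for $f\in C_c^\infty(\Omega)$. Let $d\sigma\le\omega(\delta)^{p-1}\delta^{-p}\,dw$, where $\omega\ge0$ is nondecreasing and $\int_0^1\omega(t)\,dt/t<\infty$. For $r=Cs^{-1/p}$, we have $\sigma(\{\delta\ge r\})\le s/2$. So $\sigma(K)\ge s$ implies $s\le C\omega(r)^{p-1}\capacity_{p,w}(K,\Omega)$, and \eqref{eq:Dini} follows. Data of this kind were treated in \cite{HaraBarrier} under a capacity density condition.

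In particular, let $\Omega$ be the unit ball, $w=1$, and $d\sigma=\delta^{-p}\log^{-\gamma}(e/\delta)\,dx$ with $\gamma>0$. The sets $\{\delta\ge r\}$ show that \eqref{eq:relaxed}, and hence \eqref{eq:Lq}, fails for every $q<p$. Nevertheless, Theorem \ref{thm:1} applies if $\gamma>p-1$. If $\gamma\le p-1$, then $\int^1\sigma(B(0,r))^{1/(p-1)}\,dr=\infty$. The radial solutions in $B(0,r)$ then tend to infinity as $r\to1$. By (P3), there is no supersolution even for the $p$-Laplacian.
\end{example}

\begin{example}\label{ex:2}
Let $w=1$ and $p>n-1$. Take balls $B_j$, $j\ge0$, with disjoint closures, whose centers $x_j$ converge monotonically along a line. Choose $0\le\phi_j\in C_c^\infty(B_j)$ with $\phi_j(x_j)=1$. Let $\sigma$ have the mass $m_j=j(1+\int|\nabla\phi_j|^p\,dx)$ at $x_j$. Form $\Omega$ by joining $B_{j-1}$ to $B_j$ with a coaxial cylinder of small radius $\rho_j$, across the gap of length $\ell_j$. The functions $\phi_j$ show that $C_\sigma(m)=\infty$ for all $m$.

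Let $B\subset B_0$. If $x_j\in U_t(f)$, then $U_t(f)$ meets every cross-section of the $j$th gap. Morrey's inequality on the cross-sections gives $t^p\ell_j\le C\rho_j^{p-n+1}\|\nabla f\|^p$. Therefore
\[
T_\sigma(B)\le C\sum_{j\ge1}\bigl(m_j\rho_j^{p-n+1}/\ell_j\bigr)^{1/p},
\]
which is finite for small $\rho_j$. So \eqref{eq:main} is solvable for all $\A\in\AAA$, and Theorem \ref{thm:1}(ii) fails for this $p$.
\end{example}

\begin{example}\label{ex:3}
Let $w=1$ and $n-1<p\le n$. In each shell $\{4^{-k}<|x|<2\cdot4^{-k}\}$, $k\ge1$, place $N_k$ disjoint closed balls of radius $c4^{-k}N_k^{-1/n}$. List the interiors of all these balls as $B_i=B(x_i,R_i)$. Put $c_i=2^k/N_k$ if $B_i$ lies in the $k$th shell. If the $N_k$ are large enough, there are concentric closed balls $H_i\subset\frac14B_i$ with $\capacity_p(H_i,B_i)=c_i$, and
\begin{equation}\label{eq:sum}
\sum_i\bigl(c_i^pR_i^{p-n}\bigr)^{\frac1{p-1}}<\infty.
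\end{equation}
Indeed, the $k$th shell contributes $C_kN_k^{-p'/n}$ to this sum, with $C_k$ independent of $N_k$. Set
\[
\Omega=B(0,2)\setminus\Bigl(\{0\}\cup\bigcup_iH_i\Bigr),\qquad A_i=B_i\setminus\tfrac12B_i,\qquad d\sigma=\sum_i\frac{c_i}{2|A_i|}\mathbf 1_{A_i}\,dx.
\]
Fix a closed ball $B\subset\{1<|x|<3/2\}$ of positive radius.

We first show that $T_\sigma(B)=\infty$. Cutting off near the origin and near the holes in the first $k$ shells gives a test function $\phi_k$ with $\|\nabla\phi_k\|^p\le C2^k$. It equals one on the connected set $\{4^{-k}\le|x|\le3/2\}\setminus\bigcup\frac12B_i$, whose $\sigma$-measure is at least $2^{k-1}$. For $f=\max_{k\le N}2^{-k/p}\phi_k$, we have $\|\nabla f\|^p\le CN$, while the left-hand side of \eqref{eq:conn} is at least $cN$. Letting $N\to\infty$ proves the claim.

Now let $\A\in\AAA$ and $D\Subset\Omega$. Let $u\in H_0^{1,p}(D)$ solve the equation with datum $\mathbf 1_D\sigma$, and put $z=(u-1)_+$. By Morrey's inequality on spheres and the Poincar\'e inequality on $A_i$, there is a radius $\rho_i\in(R_i/2,R_i)$ such that $z_i=\min_{\partial B(x_i,\rho_i)}z$ satisfies
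\[
\fint_{A_i}|z-z_i|\,dx\le CR_i^{\frac{p-n}p}\|\nabla z\|_{L^p(A_i)}.
\]
Define
\[
\tilde z=\max\bigl\{z,\ z_i\min\{u/(1+z_i),1\}\bigr\}\quad\text{in }B(x_i,\rho_i),
\]
and $\tilde z=z$ elsewhere. Then $\tilde z\in H_0^{1,p}(D)$, and $\nabla\tilde z$ is a nonnegative multiple of $\nabla u$. If $z_i>0$, then $u\ge1+z_i$ on $\partial B(x_i,\rho_i)$, while $u=0$ on $H_i$. Hence
\[
\int\A(x,\nabla u)\cdot\nabla\tilde z\,dx\ge\sum_i\frac{z_i}{1+z_i}\int_{B(x_i,\rho_i)}|\nabla\min\{u,1+z_i\}|^p\,dx\ge\sum_ic_iz_i.
\]
Only finitely many terms are nonzero. Test the equation with $z+\tilde z$, which is at most $2\max\{z,z_i\}$ on $A_i$. We get
\[
\|\nabla z\|^p+\sum_ic_iz_i\le\sum_ic_iz_i+C\sum_ic_iR_i^{\frac{p-n}p}\|\nabla z\|_{L^p(A_i)}.
\]
By H\"older's inequality and \eqref{eq:sum}, $\|\nabla z\|\le C$. So $\min_Bu\le C$, independently of $D$ and $\A$. Letting $D\uparrow\Omega$ and using (P2), we see that (b) and (d) of Theorem \ref{thm:2} hold, although (a) fails.
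\end{example}

\end{document}
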